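\documentclass[11pt, letterpaper, leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{question}{Question}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inter}{int}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{On the exceptional set in the star theorem of Gross}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a transcendental meromorphic function in the plane and let $\varphi$ be a holomorphic germ of $f^{-1}$. By the star theorem of Gross, the directions of the rays along which $\varphi$ cannot be continued form a set $E$ of measure zero. A.~Eremenko asked whether this estimate can be refined. We prove that in general it cannot: the sets $E$ that occur are exactly the nonempty $F_\sigma$ sets of measure zero, and all of them occur for entire functions without critical points. We also characterize the starlike domains that occur as Gross stars. For functions of finite order, however, the answer is positive, and we find the sharp refinement: the Hausdorff $h$-measure of $E$ vanishes for all such functions if and only if $\int_0 dt/h(t)=+\infty$.
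\end{abstract}

\maketitle

\section{Introduction}\label{section1}

This paper settles a problem of A.~Eremenko (\cite[Problem 1.32]{HL}) on the analytic continuation of inverse functions along rays. We write $\D$ for the unit disk, $\T$ for the unit circle and $D(z,r)$ for the open disk of center $z$ and radius $r$. Starlike will always mean starlike with respect to $0$. For a starlike domain $S$ and $\xi\in\T$, put
\[R(\xi)=\sup\{r>0: r\xi\in S\},\qquad E(S)=\{\xi\in\T: R(\xi)<+\infty\}.\]
The sets $\{R\le M\}=\{\xi\in\T: M\xi\notin S\}$ are compact, so $E(S)$ is of type $F_\sigma$.

Let $f$ be a transcendental meromorphic function in $\C$ and let $\varphi$ be a holomorphic germ of $f^{-1}$ at a finite point. After subtracting a constant from $f$, we may take this point to be $0$. The union $S$ of all segments $[0,w]$ along which $\varphi$ can be continued holomorphically is a starlike domain. We call $S$ a \emph{Gross star} of $f$, and $E(S)$ an \emph{exceptional set} of $f$. The continuation of $\varphi$ to $S$ satisfies $f(\varphi(w))=w$ and is therefore univalent. Since $f$ is not affine, it follows that $S\ne\C$. The star theorem, proved by Gross in 1918 (\cite{Gr}; see also \cite[ch. XI]{Ne}), asserts that
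\begin{equation}\label{gross}
|E(S)|=0,
\end{equation}
where $|\cdot|$ denotes linear measure.

The critical points of $f$ account for countably many exceptional directions. Every other exceptional direction leads to an asymptotic value of $f$. Asymptotic values can be plentiful: Cant\'on, Drasin and Granados \cite{CDG}, extending a result of Eremenko, proved that they may form any analytic set, even for functions of order zero. But such results allow arbitrary curves and arbitrary branches of $f^{-1}$, whereas $E(S)$ involves only straight rays and a single branch. The closest earlier result known to us is an example of Volkovyskii \cite{Vo} in which $E(S)$ has the power of the continuum. The gap between this example and (\ref{gross}) is the subject of Eremenko's problem, on which \cite[Update 1.32]{HL} reports no progress.

\begin{question}\label{quest}
Can the estimate (\ref{gross}) of the exceptional set be refined?
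\end{question}

Our starting point is the first example of Karafyllia in \cite{Ka}, which was designed to compare harmonic measure with hyperbolic distance. It is the plane with radial slits, arranged in generations that begin on circles of radii $\alpha_n\to+\infty$. The slits divide each annulus into narrow channels. By the serial rule the extremal lengths of successive generations add up, while the channels of one generation act in parallel. In Section \ref{section5} we let the radii $\alpha_n$ accumulate at a \emph{finite} value and place the slits so that the channels enclose a given null set of directions. The ends of the channels then lie at finite Euclidean distance from the origin, but at infinite extremal distance. This leads to a negative answer to Question \ref{quest} in the strongest possible form.

\begin{theorem}\label{sets}
A set $E\subset\T$ is an exceptional set of some transcendental meromorphic function if and only if it is a nonempty $F_\sigma$ set with $|E|=0$. Every such set is an exceptional set of an entire function without critical points.
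\end{theorem}

To pass from the slit domain to an entire function, we determine all Gross stars in Section \ref{section4}. For a probability measure $\mu$ on $\T$, put
\begin{equation}\label{starlike}
\Psi_\mu(z)=z\exp\Big(-2\int_\T\log(1-\bar\zeta z)\,d\mu(\zeta)\Big),\qquad z\in\D.
\end{equation}
Each $\Psi_\mu$ maps $\D$ conformally onto a starlike domain. Conversely, every starlike domain $S\neq\C$ equals $c\Psi_\mu(\D)$ for a unique $c>0$ and a unique $\mu$ (see \cite[ch. 2]{Po1}). We call $\mu$ the \emph{Herglotz measure} of $S$.

\begin{theorem}\label{stars}
For a starlike domain $S\ne\C$, the following are equivalent.
\begin{enumerate}
\item $S$ is a Gross star of a transcendental meromorphic function.
\item $S$ is a Gross star of a transcendental entire function without critical points.
\item The closed support of the Herglotz measure of $S$ has logarithmic capacity zero.
\end{enumerate}
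\end{theorem}

It remains to see whether a restriction on the growth of $f$ changes the answer. For entire functions of finite order, $E(S)$ is countable by the Denjoy--Carleman--Ahlfors theorem. For meromorphic functions of finite order the situation is different. In Section \ref{section6} we use the domain of \cite{Ka} a second time, now as a model for the preimage of the rays, and obtain such functions with exceptional sets of Hausdorff dimension one. Nevertheless, in Section \ref{section7} we show that the answer to Question \ref{quest} is positive in this class, and that the second example is best possible.

By a \emph{gauge} we mean a continuous, strictly increasing function $h$ on $[0,+\infty)$ such that $h(0)=0$ and $h(t)/t$ is nonincreasing. The corresponding Hausdorff measure is denoted by $\mathcal H^h$.

\begin{theorem}\label{finite}
Let $h$ be a gauge. Then $\mathcal H^h(E)=0$ for every exceptional set $E$ of every transcendental meromorphic function of finite order if and only if
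\begin{equation}\label{osgood}
\int_0^1\frac{dt}{h(t)}=+\infty.
\end{equation}
\end{theorem}

\begin{remark}
Thus, for functions of finite order, the exceptional set always has measure zero for a gauge equal to $t\log(1/t)$ near $0$. For every $\varepsilon>0$, it may have positive measure for a gauge equal to $t\log^{1+\varepsilon}(1/t)$ near $0$.
\end{remark}

\begin{remark}
The star theorem is sometimes stated with continuation through algebraic singularities allowed. This does not affect our two examples, since in both of them $\varphi$ tends to $\infty$ along each of the prescribed rays.
\end{remark}

\section{Preliminary results and notations}\label{section2}

We put $\la z\ra=1+|z|$. The letters $c,C$ denote positive constants that may change from line to line. The \emph{gaps} of a nonempty compact set $K\subset\T$ are the components of $\T\setminus K$. The \emph{holes} of a closed set $A\subset\C$ are the bounded components of $\C\setminus A$. A holomorphic function is \emph{noncritical} if its derivative has no zeros, and ``near $A$'' means in an open set containing $A$.

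\subsection{Singularities of the inverse function}\label{sing}

Let $f,\varphi,S$ be as in Section \ref{section1} and let $\xi\in\T$. The cluster set of $\varphi(r\xi)$ as $r\to R(\xi)$ is a connected subset of the sphere, and $f$ is constant on its finite part. Hence it is a single point, and the limit
\begin{equation}\label{limit}
\lim_{r\to R(\xi)}\varphi(r\xi)\in\C\cup\{\infty\}
\end{equation}
exists. If it is finite, then it is a critical point of $f$ when $R(\xi)<+\infty$, and a pole of $f$ when $R(\xi)=+\infty$. So the limits (\ref{limit}) form a countable set, and the limit is $\infty$ for all but countably many $\xi\in E(S)$.

\subsection{Capacity and boundary values}

We call a set \emph{polar} if it is contained in a Borel set of logarithmic capacity zero. Countable unions of polar sets are polar, and so are H\"older continuous images of compact polar sets (see \cite[ch. 3 and 5]{Ra}). For the next theorem see \cite[Proposition 2.14, Corollary 2.17, Theorem 9.19]{Po2}. Part (3) is Beurling's theorem, in which a finite $a\notin F(\D)$ is reduced to $a=\infty$ by considering $1/(F-a)$.

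\begin{theorem}\label{bdry}
Let $F$ be holomorphic and univalent in $\D$.
\begin{enumerate}
\item If a curve in $F(\D)$ ends at a boundary point of $F(\D)$, possibly $\infty$, then its preimage ends at a point of $\T$.
\item If $F$ has a limit along a curve ending at $\zeta\in\T$, then it has the same angular limit at $\zeta$.
\item For every $a\in\C\cup\{\infty\}$, the set of points at which $F$ has angular limit $a$ is polar.
\end{enumerate}
\end{theorem}

By Evans's theorem (see \cite[Section 5.5]{Ra}), every nonempty compact polar set $K\subset\T$ carries a probability measure $\nu$ whose potential $-\int\log|z-\zeta|\,d\nu(\zeta)$ equals $+\infty$ on $K$. Since the potential is lower semicontinuous, (\ref{starlike}) gives
\begin{equation}\label{evans}
\Psi_\nu(z)\to\infty\quad\text{as }\dist(z,K)\to0,\ z\in\D.
\end{equation}
Conformal maps with prescribed behavior on polar sets are studied further by Bishop in \cite{Bi1}.

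\subsection{Extremal length}

Let $\lambda(\mathcal F)$ denote the extremal length of a curve family $\mathcal F$ (see \cite[ch. 4]{Ah}). It is conformally invariant. The \emph{serial rule} states that $\lambda(\mathcal F)\ge\sum_n\lambda(\mathcal F_n)$ if the families $\mathcal F_n$ lie in disjoint open sets and every curve of $\mathcal F$ contains a curve of each $\mathcal F_n$. If $U\subset\T$ is open and nonempty, then the curves in $\{r\xi:\xi\in U,\ \alpha<r<\alpha'\}$ which join the circles of radii $\alpha$ and $\alpha'$ have extremal length
\begin{equation}\label{sector}
\frac{\log(\alpha'/\alpha)}{|U|}.
\end{equation}
We also need the following consequence of Pfluger's theorem \cite[Theorem 9.17]{Po2}.

\begin{theorem}\label{pfluger}
Let $T\subset\T$ be a Borel set and $0<r_0\le1/3$. If the curves in $\{r_0<|z|<1\}$ which join $\{|z|=r_0\}$ to $T$ have infinite extremal length, then $T$ is polar.
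\end{theorem}

\subsection{Quasiconformal maps}\label{qc}

The following facts can be found in \cite[ch. 3 and 5]{AIM}. Every measurable function on $\C$ of essential supremum less than $1$ is the complex dilatation of a quasiconformal homeomorphism of $\C$. If a sequence of dilatations is supported in a fixed disk and tends to $0$ in $L^\infty$, then the corresponding homeomorphisms, normalized to be $z+O(1/z)$ at $\infty$, tend to the identity uniformly on $\C$. Finally, every quasiconformal homeomorphism $\Xi$ of $\C$ is quasisymmetric with a distortion function of power type. In particular, there are $C,\beta\ge1$ such that
\begin{equation}\label{holder}
\la\Xi(z)\ra\le C\la z\ra^\beta,\qquad |\Xi(z)-\Xi(z')|\le C\la z\ra^\beta|z-z'|^{1/\beta}\quad\text{for }|z-z'|\le1.
\end{equation}

\subsection{Noncritical functions and logarithmic derivatives}

The first of the next two theorems is a version of Runge's theorem and a special case of \cite[Theorem 2.1]{Fo}. The second is contained in \cite[Corollary 2]{Gu}.

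\begin{theorem}\label{runge}
Let $L\subset\C$ be a compact set without holes. Every function which is holomorphic and noncritical near $L$ is a uniform limit on $L$ of noncritical entire functions.
\end{theorem}

\begin{theorem}\label{gund}
Let $f$ be a transcendental meromorphic function of finite order $\rho$. There is a set $H\subset(1,+\infty)$ with $\int_H dr/r<+\infty$ such that
\[|f'(z)/f(z)|\le|z|^{\rho},\qquad |f''(z)/f(z)|\le|z|^{2\rho}\]
whenever $|z|>1$ and $|z|\notin H$.
\end{theorem}

\subsection{Gauges}\label{gauges}

Let $h$ be a gauge. Multiplying it by a constant, we will always assume that $h(1)=1$. For $n\ge0$ put
\[\delta_n=h^{-1}(2^{-n}),\qquad \kappa_n=2^n\delta_n=\delta_n/h(\delta_n).\]
The sequence $\kappa_n$ is nonincreasing and $\kappa_0=1$. Hence $\delta_{n+1}\le\delta_n/2$, and the integral of $1/h$ over $[\delta_{n+1},\delta_n]$ lies between $\kappa_n/2$ and $2\kappa_n$. Therefore
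\begin{equation}\label{series}
\int_0^1\frac{dt}{h(t)}=+\infty\iff\sum_{n=0}^{\infty}\kappa_n=+\infty.
\end{equation}
By Frostman's lemma (see \cite[ch. II]{Ca}), a compact subset of $\R$ or $\T$ has positive $\mathcal H^h$-measure if and only if it carries a probability measure $\nu$ such that $\nu(I)\le Ch(|I|)$ for all intervals or arcs $I$.

\section{Auxiliary lemmas}\label{section3}

Let $S\ne\C$ be a starlike domain with Riemann map $\Psi=c\Psi_\mu$. By Theorem \ref{bdry}(1), for each $\xi\in\T$ the curve
\[\gamma_\xi(r)=\Psi^{-1}(r\xi),\qquad 0\le r<R(\xi),\]
ends at a point $\zeta_\xi\in\T$. We put $T(S)=\{\zeta_\xi:\xi\in\T\}$.

\begin{lemma}\label{lem1}
With the notation above, let $K=\supp\mu$.
\begin{enumerate}
\item The set $K\setminus T(S)$ is countable.
\item There is a compact set $K^*\subset\T$ containing $K\cup T(S)$ such that $K^*\setminus K$ is countable and $\Psi$ extends to a noncritical holomorphic function near $\overline\D\setminus K^*$.
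\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\IM\omega>0$, the function
\[\Theta(\omega)=\int_\T\big(\RE\omega-2\Arg(1-\bar\zeta e^{i\omega})\big)\,d\mu(\zeta)\]
is a continuous argument of $\Psi(e^{i\omega})$, and $\Theta(\omega+2\pi)=\Theta(\omega)+2\pi$. For real $\omega=t$ the integrand is a step function of $t$, with jumps $2\pi$ at the points where $e^{it}=\zeta$. At such a point, its cluster values from the upper half-plane lie between its two one-sided limits. By bounded convergence, there is a nondecreasing function $V$ on $\R$ such that $dV$ is the periodic lift of $2\pi\mu$ and all cluster values of $\Theta$ at $t\in\R$ lie in $[V(t-),V(t+)]$.

Suppose that $e^{it_0}\in K$ is not an endpoint of a gap of $K$. Then $\mu$ charges every open arc having $e^{it_0}$ as an endpoint, so
\begin{equation}\label{strict}
V(t+)<V(t_0)\ \text{ for }t<t_0,\qquad V(t-)>V(t_0)\ \text{ for }t>t_0.
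\end{equation}
Put $\xi=e^{iV(t_0)}$. The curve $\gamma_\xi$, without its initial point, has a lift to the upper half-plane on which $\Theta=V(t_0)$. This lift ends at a real point $t$, and $V(t-)\le V(t_0)\le V(t+)$. By (\ref{strict}) we have $t=t_0$, that is, $e^{it_0}=\zeta_\xi$. Since $K$ has countably many gaps, (1) follows.

(2) Formula (\ref{starlike}) extends $\Psi$ holomorphically to $\C\setminus\{r\zeta: r\ge1,\ \zeta\in K\}$, with no zero other than $0$. For $e^{it}\notin K$,
\[\frac{d}{dt}\log\Psi(e^{it})=-\int_\T\cot\frac{t-s}{2}\,d\mu(e^{is}).\]
On each gap the right-hand side is real and strictly increasing. Hence on each gap $\arg\Psi$ is constant and $\Psi'$ has at most one zero. Let $K^*$ consist of $K$ and these zeros. They can accumulate only on $K$, so $K^*$ is compact.

If $\zeta\in\T\setminus K^*$, then $\log\Psi$ is conformal near $\zeta$. So, near $\zeta$, the set on which $\arg\Psi=\arg\Psi(\zeta)$ is an arc of $\T$. Since $\arg\Psi$ is constant on $\gamma_\xi\subset\D$, no curve $\gamma_\xi$ ends at $\zeta$. Thus $T(S)\subset K^*$.
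\end{proof}

The next two lemmas give a form of Arakelyan's approximation theorem in which the error is absorbed by a change of variable. The induction follows the proof of that theorem by Rosay and Rudin \cite{RR}. Correcting an approximation by composition, rather than by addition, is a device used by Forstneri\v c \cite{Fo} and, with quasiconformal maps, by Bishop \cite{Bi2}.

\begin{lemma}\label{lem2}
Let $B\subset\C$ be a closed set without holes and let $g$ be holomorphic and noncritical near $B$. For all $r,\varepsilon>0$ there are a homeomorphism $\psi$ of $\C$, holomorphic near $B$, and a function $\tilde g$, holomorphic and noncritical near $\psi(B)\cup\overline D(0,r)$, such that
\[|\psi(z)-z|\le\varepsilon\ \text{ on }\C,\qquad \tilde g\circ\psi=g\ \text{ on }B.\]
\end{lemma}

\begin{proof}
Let $U\supset B$ be an open set on which $g$ is noncritical. The compact set $L=B\cap\overline D(0,r+3)$ has no holes, so it has a compact neighborhood $L'\subset U$ without holes. By Theorem \ref{runge}, there are noncritical entire functions $f_j$ which tend to $g$ uniformly on $L'$.

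Choose $\varrho>0$ and an open set $V\supset L$ such that, for every $z\in\overline V$, the disk $D(z,2\varrho)$ lies in $L'$ and $g$ is univalent on it. By Rouch\'e's theorem, for large $j$ and all $z\in V$, the equation $f_j(\zeta)=g(z)$ has exactly one root $\zeta=b_j(z)$ in $D(z,\varrho)$. The functions $b_j$ are holomorphic and tend to the identity uniformly on $V$. Take a smooth function $\chi$ with compact support in $V$ which equals $1$ on an open set $V_1\supset L$, and put
\[\eta_j(z)=z+\chi(z)\big(b_j(z)-z\big).\]
By Cauchy's estimates, $\eta_j(z)-z\to0$ in $C^1(\C)$. So, for large $j$, $\eta_j$ is a diffeomorphism of $\C$ which moves every point by less than $1$.

The set $N=V_1\cup\big(U\setminus\overline D(0,r+3)\big)$ is an open neighborhood of $B$. Define
\[G_j=f_j\ \text{ on }D(0,r+2),\qquad G_j=g\circ\eta_j^{-1}\ \text{ on }\eta_j(N).\]
The two definitions agree. Indeed, if $z\in N$ and $|\eta_j(z)|<r+2$, then $z\in V_1$, where $\eta_j=b_j$.

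Let $\mu_j$ be the complex dilatation of $\eta_j^{-1}$ on $\eta_j(N)$, and let $\mu_j=0$ elsewhere. By the same observation, $\mu_j=0$ on $D(0,r+2)$. The $\mu_j$ are supported in a fixed disk and tend to $0$ in $L^\infty$. So there are quasiconformal homeomorphisms $\Xi_j$ with these dilatations which tend to the identity uniformly on $\C$. The map $\Xi_j$ is conformal on $D(0,r+2)$, and $\Xi_j\circ\eta_j$ is conformal on $N$. Therefore, for large $j$, the maps $\psi=\Xi_j\circ\eta_j$ and $\tilde g=G_j\circ\Xi_j^{-1}$ have the required properties.
\end{proof}

\begin{lemma}\label{lem3}
Let $K\subset\T$ be a nonempty compact polar set and let $\Psi$ be holomorphic and noncritical near $\overline\D\setminus K$. Then there are a noncritical entire function $f$ and a holomorphic function $F$ on $\D$ such that
\[f\circ F=\Psi\ \text{ on }\D,\qquad F(z)\to\infty\ \text{ as }\dist(z,K)\to0.\]
\end{lemma}

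\begin{proof}
\textbf{Step 1:} We first send $K$ to infinity. Let $W\supset\overline\D\setminus K$ be an open set, disjoint from $K$, on which $\Psi$ is noncritical, and put
\[\Omega=\big\{r\xi:\xi\in\T,\ 0\le r<1+\tfrac12\dist(\xi,\C\setminus W)\big\}.\]
Then $\overline\D\setminus K\subset\Omega\subset W$ and $K\subset\partial\Omega$. The domain $\Omega$ is the image of $\D$ under a bi-Lipschitz map of the plane, so it is a quasidisk. Hence a conformal map $\sigma$ of $\Omega$ onto $\D$ with $\sigma(0)=0$ extends to a H\"older continuous homeomorphism of the closures (see \cite[ch. 5]{Po2}), and $\sigma(K)$ is polar. Let $\nu$ be a measure on $\sigma(K)$ as in (\ref{evans}). Then $F_0=\Psi_\nu\circ\sigma$ is univalent on $\Omega$ and tends to $\infty$ at $K$. Consequently,
\[A=F_0(\overline\D\setminus K)\]
is a closed, connected, unbounded set containing $0$, and $\partial A=F_0(\T\setminus K)$. The function $g_0=\Psi\circ F_0^{-1}$ is noncritical near $A$.

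\textbf{Step 2:} The set $A$ has no holes. Indeed, any component of $\C\setminus A$ has a boundary point on $F_0(I)$ for some gap $I$ of $K$. It therefore contains the connected set $F_0(\{z\in\Omega:|z|>1,\ z/|z|\in I\})$, which is unbounded.

Let $n\ge1$. On each gap, $|F_0|^2$ is real analytic and nonconstant. So the compact set $\{\zeta\in\T\setminus K:|F_0(\zeta)|=n\}$ is finite, and $\partial D(0,n)\setminus A$ consists of finitely many arcs. Each of these arcs borders exactly one component of the complement of $A\cup\overline D(0,n)$. Each hole of $A\cup\overline D(0,n)$ borders one of the arcs, since otherwise it would be a hole of $A$. Thus there are finitely many such holes.

Let $A_n$ be the union of $A\cup\overline D(0,n)$ and its holes, and let $A_0=A$. Then $(A_n)$ is an increasing sequence of closed sets without holes, and each $A_n\setminus A$ is bounded.

\textbf{Step 3:} We construct homeomorphisms $\Phi_n$ of $\C$, holomorphic near $A$, and functions $g_n$, holomorphic and noncritical near $\Phi_n(A_n)$. Let $\Phi_0$ be the identity. Given $\Phi_n$ and $g_n$, choose $r$ so that $\Phi_n(A_{n+1}\setminus A_n)\subset D(0,r-1)$. Apply Lemma \ref{lem2} with $B=\Phi_n(A_n)$, $g=g_n$ and $\varepsilon=2^{-n-1}$, and put $\Phi_{n+1}=\psi\circ\Phi_n$ and $g_{n+1}=\tilde g$. Then
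\[|\Phi_{n+1}-\Phi_n|\le2^{-n-1}\ \text{ on }\C,\qquad g_{n+1}\circ\Phi_{n+1}=g_n\circ\Phi_n\ \text{ on }A_n.\]
So $\Phi_n$ converges uniformly to a map $\Phi$ which is holomorphic on $F_0(\D)$, and all these maps move points by at most $1$. Moreover, there is a continuous function $G$ on $\C$ which equals $g_n\circ\Phi_n$ on $A_n$ for every $n$.

If $|z|\le n-1$, then $\Phi_n^{-1}(z)\in A_n$. Hence $g_n$ is holomorphic and noncritical on $D(0,n-1)$, and there
\[|g_n(z)|\le\max\{|G(\zeta)|:|\zeta|\le|z|+1\}.\]
By Montel's theorem, a subsequence of $(g_n)$ converges locally uniformly to an entire function $f$, and $f\circ\Phi=G$. In particular, $f\circ\Phi=g_0$ on $A$. So $f$ is not constant, and by Hurwitz's theorem it is noncritical. It remains to take $F=\Phi\circ F_0$.
\end{proof}

Our last lemma is a form of Roth's theorem on meromorphic approximation (see \cite[ch. IV]{Ga}) with control of the growth. As in the classical proof of Runge's theorem, we replace a Cauchy integral by Riemann sums, and then we count the poles.

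\begin{lemma}\label{lem4}
Let $g$ be bounded and holomorphic on an open set $G\ne\C$. Let $a,b$ be positive integers and $c_0,\varepsilon>0$. Then there is a meromorphic function $f$ of finite order such that
\[|f(z)-g(z)|\le\varepsilon\la z\ra^{-b}\quad\text{on }A=\{z:\dist(z,\C\setminus G)\ge c_0\la z\ra^{-a}\}.\]
\end{lemma}

\begin{proof}
Fix $z_*\notin G$. Since $|z-z_*|\ge c\la z\ra$ on the closed set $A$, it suffices to approximate $g_1(z)=(z-z_*)^bg(z)$ uniformly on $A$ by meromorphic functions $f_1$ of finite order, and then to divide by $(z-z_*)^b$. Put
\[\vartheta(z)=c_0^{-1}\la z\ra^a\dist(z,\C\setminus G),\qquad\chi=\min\{1,\max\{0,4\vartheta-1\}\},\qquad B=\{\vartheta\le1/2\}.\]
The function $v=\chi g_1$, extended by $0$ outside $G$, is locally Lipschitz. It equals $g_1$ on $A=\{\vartheta\ge1\}$, and $q=\bar\partial v$ vanishes outside $B$. The Lipschitz constant of $\vartheta$ on $D(z,1)$ is $O(\la z\ra^a)$. Hence there is a positive integer $k$ such that
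\begin{equation}\label{poly}
|v(\zeta)|+|q(\zeta)|\le C\la\zeta\ra^k\ \text{ a.e.},\qquad\dist(\zeta,A)\ge c\la\zeta\ra^{-k}\ \text{ for }\zeta\in B.
\end{equation}

Let $0<\eta<1$ and $B_n=B\cap\{2^n\le\la\zeta\ra<2^{n+1}\}$ for $n\ge0$. Using a square grid, divide $B_n$ into $O(\eta^{-2}2^{(6k+8)n})$ nonempty Borel sets $B_{n,i}$ of diameter at most $\eta2^{-(3k+3)n}$. Choose $\zeta_{n,i}\in B_{n,i}$ and define, with $dm$ denoting area measure,
\[s_n(z)=\frac1\pi\sum_i\int_{B_{n,i}}q(\zeta)\Big(\frac1{z-\zeta_{n,i}}-\frac1{z-\zeta}\Big)dm(\zeta),\qquad f_1=v+\sum_{n=0}^\infty s_n.\]
If $z\in A$, or if $\dist(z,B_n)\ge1$, then $\dist(z,B_n)\ge c2^{-kn}$, and (\ref{poly}) gives
\begin{equation}\label{tail}
|s_n(z)|\le C\,4^n\,2^{kn}\cdot\eta2^{-(3k+3)n}\cdot2^{2kn}=C\eta2^{-n},
\end{equation}
with $C$ independent of $\eta$ and $n$. Thus $|f_1-g_1|\le2C\eta$ on $A$, and on every compact set a tail of the series converges uniformly. Since $1/(\pi z)$ is a fundamental solution of $\bar\partial$, we have $\bar\partial f_1=0$ in the sense of distributions outside the points $\zeta_{n,i}$. So $f_1$ is meromorphic, with at most simple poles at these points.

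Fix $\eta$. The number of points $\zeta_{n,i}$ in $D(0,r)$ is bounded by a power of $r$. Hence, for large $r$, there is $r'\in[r,2r]$ such that the circle $|z|=r'$ is at distance at least $r^{-C}$ from all of them. On this circle we estimate the terms with $2^n\ge8r$ by (\ref{tail}), and the remaining terms directly by (\ref{poly}). We find that $|f_1|$ is bounded there by a power of $r$. Therefore the Nevanlinna characteristic $T(r,f_1)\le T(r',f_1)$ is bounded by a power of $r$, and $f_1$ has finite order.
\end{proof}

\section{Proof of Theorem \ref{stars}}\label{section4}

\begin{proof}
Let $\Psi=c\Psi_\mu$ be the Riemann map of $S$ and $K=\supp\mu$. Clearly (2) implies (1).

Assume (1), and let $\varphi$ be the corresponding branch of the inverse function on $S$. The univalent function $\varphi\circ\Psi$ has the limit (\ref{limit}) along $\gamma_\xi$, and hence the same angular limit at $\zeta_\xi$. These limits form a countable set, so $T(S)$ is polar by Theorem \ref{bdry}(3). By Lemma \ref{lem1}(1), $K$ is polar. This is (3).

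Assume (3). Then the compact set $K^*$ of Lemma \ref{lem1}(2) is polar. Apply Lemma \ref{lem3} to $\Psi$ and $K^*$, and put $\varphi=F\circ\Psi^{-1}$. This function is holomorphic on $S$ and satisfies $f(\varphi(w))=w$. Since $\zeta_\xi\in K^*$ for every $\xi\in\T$, we have
\[\varphi(r\xi)=F(\gamma_\xi(r))\to\infty\quad\text{as }r\to R(\xi).\]
So, for $\xi\in E(S)$, the germ of $\varphi$ at $0$ cannot be continued along $[0,R(\xi)\xi]$. Its star is therefore exactly $S$. Since $E(S)\neq\emptyset$, the noncritical entire function $f$ has a finite asymptotic value, and so it is transcendental. This is (2).
\end{proof}

\section{The first example}\label{section5}

We saw in Section \ref{section1} that the conditions in Theorem \ref{sets} are necessary. The rest of that theorem follows from Theorem \ref{stars} and the next result.

\begin{theorem}\label{ex1}
Let $E\subset\T$ be a nonempty $F_\sigma$ set with $|E|=0$. There exists a starlike domain $S$ such that
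\begin{enumerate}
\item $E(S)=E$, and
\item the support of the Herglotz measure of $S$ is polar.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1:} Write $E=\bigcup_{j\ge1}E_j$, where the $E_j$ are nonempty and compact. For $j,n\ge1$, choose finitely many gaps of $E_j$ of total length at least $2\pi-2^{-n}$. Let $Y_{j,n}$ be the set of their endpoints and let $U_{j,n}$ be the complement in $\T$ of their closures. Then $U_{j,n}$ is open and
\begin{equation}\label{cover}
\partial U_{j,n}\subset Y_{j,n}\subset E_j\subset U_{j,n}\cup Y_{j,n},\qquad|U_{j,n}|\le2^{-n}.
\end{equation}
Put $\alpha_{j,n}=\exp(j-2^{-n})$ and
\[\Sigma_j=\{r\xi:\xi\in E_j,\ r\ge e^j\}\cup\bigcup_{n=1}^\infty\{r\xi:\xi\in Y_{j,n},\ r\ge\alpha_{j,n}\},\qquad S=\C\setminus\bigcup_{j=1}^\infty\Sigma_j.\]
Each $\Sigma_j$ is closed, because $Y_{j,n}\subset E_j$ and $\alpha_{j,n}\to e^j$. Also, $\Sigma_j$ lies in $\{|w|\ge e^{j-1/2}\}$. Hence $S$ is a starlike domain containing $\overline\D$, and $E(S)=E$.

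Let $\Psi$ be the Riemann map of $S$. By Lemma \ref{lem1}(1), it remains to prove that $T(S)$ is polar. If $\xi\notin E$, then $\Psi$ has angular limit $\infty$ at $\zeta_\xi$, so these points $\zeta_\xi$ form a polar set by Theorem \ref{bdry}. The set $Y=\bigcup_{j,n}Y_{j,n}$ is countable. So it suffices to show that, for every $j$, the points $\zeta_\xi$ with
\[\xi\in E_j':=E_j\setminus(Y\cup E_1\cup\dots\cup E_{j-1})\]
form a polar set. Note that $R=e^j$ on $E_j'$. We fix $j$ with $E'_j\neq\emptyset$ and write $\alpha_n,U_n$ for $\alpha_{j,n},U_{j,n}$.

\textbf{Step 2:} Put
\[\Omega_n=\{r\xi\in S:\xi\in U_n,\ r>\alpha_{n+1}\}.\]
Let $T_j$ be the set of $\zeta\in\T$ such that, for every $n$, we have $\Psi(z)\in\Omega_n$ for all $z\in\D$ sufficiently close to $\zeta$. This is a $G_\delta$ set. We claim that it contains all but countably many of the points $\zeta_\xi$, $\xi\in E_j'$.

The components of the sets $S\cap\{|w|=\alpha_{n+1}\}$, $n\ge1$, form a countable family of open arcs. By Theorem \ref{bdry}(1), both ends of the preimage of each arc converge to points of $\T$. Let $\xi\in E_j'$ be such that $\zeta_\xi$ is none of these countably many points. Given $n$, let $\Gamma$ be the arc containing $\alpha_{n+1}\xi$, and put
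\[S_\Gamma=\{sw\in S: w\in\Gamma,\ s>1\}.\]
By (\ref{cover}), the directions of the points of $\Gamma$ avoid $\partial U_n$ and include $\xi\in U_n$. Hence $S_\Gamma\subset\Omega_n$. Since $S$ is starlike, the rays issuing outwards from the endpoints of $\Gamma$ do not meet $S$. So the relative boundary in $S$ of the open set $S_\Gamma$ is contained in $\Gamma$.

For small $\varepsilon$, the connected set $\Psi(\D\cap D(\zeta_\xi,\varepsilon))$ does not meet $\Gamma$. It contains $r\xi\in S_\Gamma$ for $r$ close to $e^j$. It therefore lies in $S_\Gamma\subset\Omega_n$, and the claim is proved.

\textbf{Step 3:} Choose $r_0\le1/3$ so that $|\Psi(z)|<1$ for $|z|\le r_0$. Let $\mathcal F$ be the family of curves in $\{r_0<|z|<1\}$ which join $\{|z|=r_0\}$ to $T_j$. The image under $\Psi$ of such a curve starts in $\D$ and enters every $\Omega_n$. Stop it at a point of $\Omega_n$, and consider its part after the last visit to the circle $|w|=\alpha_n$. This part cannot meet the slits in the directions $\partial U_n$, so its direction remains in $U_n$. Hence it contains a curve which joins the circles of radii $\alpha_n$ and $\alpha_{n+1}$ within the union of channels
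\[Q_n=\{r\xi:\xi\in U_n,\ \alpha_n<r<\alpha_{n+1}\}.\]
The sets $Q_n$ are disjoint. By conformal invariance, the serial rule, (\ref{sector}) and (\ref{cover}),
\[\lambda(\mathcal F)\ge\sum_{n=1}^\infty\frac{\log(\alpha_{n+1}/\alpha_n)}{|U_n|}\ge\sum_{n=1}^\infty\frac{2^{-n-1}}{2^{-n}}=+\infty.\]
By Theorem \ref{pfluger}, $T_j$ is polar. Together with Steps 1 and 2, this completes the proof.
\end{proof}

\begin{remark}
The slits which begin before the circle $|w|=e^j$ are essential. If $E$ is a compact null set of positive capacity, then $\C\setminus\{r\xi:\xi\in E,\ r\ge1\}$ is not a Gross star. Indeed, $\varphi$ would be univalent in $\D$ and have radial limit $\infty$ at all but countably many points of $E$, contrary to Theorem \ref{bdry}.
\end{remark}

\section{The second example}\label{section6}

Lemma \ref{lem3} gives no information about the growth of $f$. To obtain finite order, we arrange that the preimages of the channels double in number from one annulus $e^n<|z|<e^{n+1}$ to the next, as in the domain of \cite{Ka}. Their widths are then bounded below by a power of $|z|$, and Lemma \ref{lem4} applies.

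\begin{theorem}\label{ex2}
Let $h$ be a gauge with $\int_0^1dt/h(t)<+\infty$. There exists a transcendental meromorphic function of finite order with an exceptional set $E$ such that $\mathcal H^h(E)>0$.
\end{theorem}

\begin{proof}
\textbf{Step 1:} We construct the set of directions. By (\ref{series}), $\sum\kappa_n<+\infty$. Put
\[\kappa_n^*=\max_{0\le k\le n}2^{k-n}\kappa_k,\qquad\ell_n=\kappa_n^*\prod_{k=0}^{n-1}(1-2^{-k-2}).\]
Then $\kappa_n^*/2\le\kappa_{n+1}^*\le\kappa_n^*$ and $\sum\kappa_n^*\le2\sum\kappa_n$, and the product is at least $1/2$. Therefore $\ell_0=1$ and
\begin{equation}\label{ell}
\sum_n\ell_n<+\infty,\qquad\frac13\le\frac{\ell_{n+1}}{\ell_n}\le1-2^{-n-2},\qquad\ell_n\ge\frac12\max\{\kappa_n,2^{-n}\}.
\end{equation}
Let $J_0=[0,1]$. Suppose that $J_n$ consists of $2^n$ disjoint closed intervals of length $2^{-n}\ell_n$. Bisect each of them, and keep in each half the concentric closed interval of length $2^{-n-1}\ell_{n+1}$. This defines $J_{n+1}$. For the Cantor set $J=\bigcap J_n$, (\ref{ell}) gives
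\begin{equation}\label{margin}
\dist(J,\R\setminus J_n)\ge2^{-n-2}(\ell_n-\ell_{n+1})\ge2^{-3n-5}.
\end{equation}

Let $\nu$ be the measure on $J$ which gives mass $2^{-n}$ to each component of $J_n$. An interval $I$ with $2^{-n-1}\ell_{n+1}\le|I|<2^{-n}\ell_n$ meets at most two components of $J_n$, and $h(|I|)\ge h(\delta_{n+1}/2)\ge2^{-n-2}$. Hence $\nu(I)\le8h(|I|)$, and so
\begin{equation}\label{positive}
\mathcal H^h(\{e^{iy}:y\in J\})>0.
\end{equation}

\textbf{Step 2:} Put $x_0=0$, $x_{n+1}=x_n+\ell_n$ and $x_\infty=\lim x_n<+\infty$. Consider the bounded starlike domain
\[P=\D\cup\bigcup_{n=0}^\infty\{e^{x+iy}:x_n\le x<x_{n+1},\ y\in\inter J_{n+1}\}\]
and its subset
\[X=\{re^{iy}:0\le r<e^{x_\infty},\ y\in J\}.\]
We stretch the channels of $P$ to infinity. Let $M_n(y)=|J_n\cap[0,y]|/\ell_n$ for $y\in[0,1]$. For $x=x_n+s\ell_n$ with $0\le s<1$, and $y\in\inter J_{n+1}$, put
\[\Lambda(x+iy)=n+s+i\big((1-s)M_n(y)+sM_{n+1}(y)\big).\]
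Define $F_0(w)=w$ on $\D$ and $F_0(e^{x+iy})=e^{\Lambda(x+iy)}$ on $P\setminus\D$. Since $M_0(y)=y$, the map $F_0$ is continuous on $P$. It is injective, because $\RE\Lambda$ determines $x$, and $M_n,M_{n+1}$ are strictly increasing on $\inter J_{n+1}$ with values in $[0,1]$. For $x_n<x<x_{n+1}$, the Jacobian matrix of $\Lambda$ is
\[\frac1{\ell_n}\begin{pmatrix}1&0\\ M_{n+1}(y)-M_n(y)&\ 1-s+s\ell_n/\ell_{n+1}\end{pmatrix}.\]
The entries in the second row lie in $[-1,1]$ and $[1,3]$, respectively. Hence $F_0$ is quasiconformal. Moreover, since $\ell_n\le1$ and $P$ is bounded, $F_0^{-1}$ is locally Lipschitz with a uniform constant. Pulling back a shortest segment from $F_0(w)$ to $\partial F_0(P)$, we obtain
\begin{equation}\label{d1}
\dist(F_0(w),\partial F_0(P))\ge c\dist(w,\partial P),\qquad w\in P.
\end{equation}

Let $w\in X$, and let $n\ge0$ be the least integer with $|w|<e^{x_{n+1}}$. Then $\la F_0(w)\ra\ge e^n$. The domain $P$ contains $\D$ and the sectors $\{e^{x+iy}:x<x_{n+2},\ y\in\inter J_{n+2}\}$. So (\ref{ell}) and (\ref{margin}) give
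\begin{equation}\label{d2}
\dist(w,\partial P)\ge c8^{-n}\ge c\la F_0(w)\ra^{-3},\qquad w\in X.
\end{equation}

\textbf{Step 3:} Let $\Xi$ be a quasiconformal homeomorphism of $\C$ whose dilatation is that of $F_0^{-1}$ on $F_0(P)$ and $0$ elsewhere. Then $F=\Xi\circ F_0$ maps $P$ conformally onto a domain $G$, and
\begin{equation}\label{escape}
F(w)\to\infty\quad\text{as }|w|\to e^{x_\infty},\ w\in P.
\end{equation}
The function $g=F^{-1}$ is bounded, so $G\ne\C$. We combine (\ref{d1}) and (\ref{d2}) with (\ref{holder}) applied to $\Xi^{-1}$. This gives a positive integer $a$ and a constant $0<c_1<1/2$ such that, with $\varrho(z)=c_1\la z\ra^{-a}$,
\[\dist(z,\partial G)\ge2\varrho(z),\qquad\dist(g(z),\partial P)\ge\varrho(z),\qquad z\in F(X).\]
Since $\dist(z,\partial G)\le C\la z\ra$, Koebe's one-quarter theorem yields
\[|g'(z)|\ge\frac{\dist(g(z),\partial P)}{4\dist(z,\partial G)}\ge c\la z\ra^{-a-1},\qquad z\in F(X).\]
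The same theorem, applied to $g$ on $D(z,\varrho(z))$, shows that
\begin{equation}\label{rouche}
|g(\zeta)-g(z)|\ge c_2\la z\ra^{-2a-1}\quad\text{for }z\in F(X),\ |\zeta-z|=\varrho(z),
\end{equation}
with a constant $c_2>0$.

\textbf{Step 4:} If $z\in F(X)$ and $|\zeta-z|\le\varrho(z)$, then $\la\zeta\ra\ge\la z\ra/2$, and so $\dist(\zeta,\partial G)\ge2^{-a}c_1\la\zeta\ra^{-a}$. By Lemma \ref{lem4} with $b=2a+1$, there is a meromorphic function $f$ of finite order such that
\[|f(\zeta)-g(\zeta)|<c_2\la z\ra^{-2a-1}\quad\text{for }z\in F(X),\ |\zeta-z|\le\varrho(z).\]
Let $w\in X$. By (\ref{rouche}) and Rouch\'e's theorem, the equation $f(\zeta)=w$ has exactly one root $\varphi(w)$ in the closed disk with center $F(w)$ and radius $\varrho(F(w))$. This root is simple and lies in the open disk. By uniqueness, near each $w\in X$ the function $\varphi$ coincides on $X$ with the local inverse of $f$ which sends $w$ to $\varphi(w)$.

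Thus the germ of $f^{-1}$ which sends $0$ to $\varphi(0)$ can be continued along $[0,e^{x_\infty+iy})$ for every $y\in J$, and the continuation is given by $\varphi$. Since $|\varphi-F|\le1/2$, it tends to $\infty$ at the end of each of these segments, by (\ref{escape}). Hence all the points $e^{x_\infty+iy}$, $y\in J$, are asymptotic values of $f$, so $f$ is transcendental. The exceptional set of our germ contains $\{e^{iy}:y\in J\}$, and the theorem follows from (\ref{positive}).
\end{proof}

\section{Proof of Theorem \ref{finite}}\label{section7}

\begin{proof}
By Theorem \ref{ex2}, condition (\ref{osgood}) is necessary. Conversely, assume (\ref{osgood}). Let $f$ be a transcendental meromorphic function of finite order and let $S$ be the Gross star of a germ $\varphi$ of $f^{-1}$ at $0$. Suppose that $\mathcal H^h(E(S))>0$. Then one of the compact sets $\{R\le M\}$ has positive $\mathcal H^h$-measure. So it carries a probability measure $\nu$ such that, for some positive integer $m$ and all arcs $I$,
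\begin{equation}\label{frost}
\nu(I)\le2^mh(|I|).
\end{equation}
In particular, $\nu$ has no atoms. We will compare two estimates for the function $u(z)=zf'(z)/f(z)$.

\textbf{Step 1:} We first show, by the covering argument of Sard's theorem, that the points of a circle at which $u$ is small account for few values of $\arg f$. Since $zu'=u-u^2+z^2f''/f$, Theorem \ref{gund} gives a positive integer $k$ and a set $H$ of finite logarithmic measure such that
\begin{equation}\label{du}
|zu'(z)|\le|z|^k\quad\text{for }|z|\ge2,\ |z|\notin H.
\end{equation}
The function $f$ has no zeros or poles on these circles. For $n\ge2$, put
\[N_n=2^{(k+1)n},\qquad p_n=(k+1)n+m+1,\qquad\tau_n=\frac{N_n\delta_{p_n}}{64}=2^{-m-7}\kappa_{p_n}.\]
The sequence $(\kappa_n)$ is nonincreasing and $(p_n)$ is an arithmetic progression. So (\ref{series}) implies that $\sum\tau_n=+\infty$. If $\mathcal N=\{n\ge2:\tau_n\ge2^{-n}\}$, then also
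\begin{equation}\label{div}
\sum_{n\in\mathcal N}\tau_n=+\infty.
\end{equation}
For $2^{n-1}<r\le2^n$, put $\tau(r)=\tau_n$ and
\[Z_r=\big\{f(z)/|f(z)|:\ |z|=r,\ f(z)\ne0,\infty,\ |u(z)|\le\tau(r)\big\}.\]
The set $\{(r,\xi): r>2,\ \xi\in Z_r\}$ is a countable union of compact sets, and hence a Borel set.

Let $n\in\mathcal N$ and $r\in(2^{n-1},2^n]\setminus H$. Divide the circle $|z|=r$ into $N_n$ equal arcs. By (\ref{du}), the oscillation of $u$ on each of them is at most $2\pi2^{kn}/N_n=2\pi2^{-n}\le2\pi\tau_n$. So, if an arc contains a point at which $|u|\le\tau_n$, then $|u|\le8\tau_n$ on the whole arc. Since
\[\frac{d}{dt}\arg f(re^{it})=\RE u(re^{it}),\]
the function $f/|f|$ maps such an arc into an arc of length at most $16\pi\tau_n/N_n\le\delta_{p_n}$. By (\ref{frost}),
\begin{equation}\label{half}
\nu(Z_r)\le N_n2^m2^{-p_n}=\frac12.
\end{equation}

\textbf{Step 2:} Choose $s_0>0$ with $\overline D(0,s_0)\subset S$, and an integer $n_0\ge2$ such that $|\varphi|\le2^{n_0}$ on this disk. By Section \ref{sing}, for $\nu$-almost every $\xi$ the curve
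\[\Gamma_\xi(s)=\varphi(s\xi),\qquad s_0\le s<R(\xi),\]
tends to $\infty$. It therefore crosses every circle $|z|=r$ with $r>2^{n_0}$. On this curve we have $f/|f|=\xi$, so $|u(z)|>\tau(|z|)$ whenever $|z|>2$ and $\xi\notin Z_{|z|}$. Since $f(\Gamma_\xi(s))=s\xi$, it follows that
\[\log\frac M{s_0}\ge\int_{s_0}^{R(\xi)}\frac{ds}s=\int_{\Gamma_\xi}|u(z)|\frac{|dz|}{|z|}\ge\int_{2^{n_0}}^{+\infty}\tau(r)\,\mathbf 1_{\T\setminus Z_r}(\xi)\,\frac{dr}r.\]
Integrating with respect to $\nu$ and using (\ref{half}), we obtain
\[\log\frac M{s_0}\ge\frac12\sum_{n\in\mathcal N,\ n>n_0}\tau_n\int_{(2^{n-1},2^n]\setminus H}\frac{dr}r.\]
The last integral tends to $\log2$ as $n\to\infty$, because $H$ has finite logarithmic measure. So the right-hand side is infinite by (\ref{div}). This contradiction shows that $\mathcal H^h(E(S))=0$.
\end{proof}

\end{document}
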